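\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\ud}{\overline{\delta}}
\newcommand{\ld}{\underline{\delta}}

\begin{document}

\title[The Probability of Finite Symmetry]{The Probability that a Simply
Connected Manifold has Finite Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raymond and Schultz asked for a precise form of the belief that a manifold chosen
at random has very little symmetry. Puppe proposed to measure this by the density
of cup product forms, and obtained partial results for spin $6$-manifolds. We
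determine the rate at which this density decays in every dimension $2d\geq 6$ with
$d$ odd. For $2d\geq 10$, consider closed simply connected $2d$-manifolds with
$b_2=a$, with $3\leq b_3\leq a$, and with total Betti number at most a large
constant times $a^{(d-1)/2}$. The cup product forms that are compatible with some
non-trivial finite group action have density $2^{-a^d/d!+O(a^{d-1})}$. In Puppe's
class of $6$-manifolds the same formula holds for orientation-preserving actions,
and the density for actions of prime order $p$ is $p^{-a^3/6+O(a^2)}$, uniformly
in $p$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $M$ be a closed connected manifold. We call $M$ \textbf{asymmetric} if no
non-trivial finite group acts effectively on $M$ by homeomorphisms. Aspherical
examples were found by Conner, Raymond and Weinberger \cite{CRW}. Raymond and
Schultz asked whether one can make precise the expectation that a manifold chosen
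at random has very little symmetry, and whether a simply connected manifold can be
asymmetric (see \cite{BH}, \cite{Puppe07}). This paper is concerned with the first
question. We answer it for simply connected manifolds of dimension congruent to
$2$ modulo $4$, with upper and lower bounds that agree to leading order in the
exponent.

Following Puppe \cite{Puppe07}, we choose a manifold at random by choosing the
structure constants of its cup product from a large box. If $L\subseteq\Z^{\nu}$
is a subgroup of finite index and $\Sy\subseteq L$, then the \textbf{upper density}
$\ud(\Sy)$ and the \textbf{lower density} $\ld(\Sy)$ are the upper and lower
limits, as $T\to\infty$, of
\[
   \frac{|\Sy\cap[-T,T]^{\nu}|}{|L\cap[-T,T]^{\nu}|}.
\]

\subsection{Puppe's six-dimensional model}\label{ssec:six}

Let $\mathcal{W}_a$ be the class of closed, oriented, simply connected, smooth
spin $6$-manifolds $M$ with $H^2(M;\Z)\cong\Z^a$ and $H^3(M;\Z)=0$. A basis
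$x_1,\dots,x_a$ of $H^2(M;\Z)$ gives $\binom{a+2}{3}$ integers
$\mu(x_ix_jx_l)=\langle x_ix_jx_l,[M]\rangle$. By Wall's classification
\cite{Wall66}, the forms $\mu$ that occur are exactly the members of the lattice
\begin{equation}\label{eqn:wall}
   L_a=\{\mu\mid \mu(x_i^2x_j)\equiv\mu(x_ix_j^2) \pmod 2
        \text{ for all } i,j\}.
\end{equation}

Puppe's starting point is that the cohomology algebra of a fixed point set is,
under suitable hypotheses, a deformation of the cohomology algebra of $M$. Using
the algebras with small tangent space of Iarrobino and Emsalem \cite{IE}, which
have very few deformations, he found members of $\mathcal{W}_6$ with no
orientation-preserving finite symmetry \cite{Puppe95}. He also showed that the
forms admitting $\Z/p$-actions for infinitely many primes $p$ have density $0$
when $a\geq 6$, and that, for each \emph{fixed} $p$, the density of those admitting
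a cohomologically trivial $\Z/p$-action tends to $0$ as $a\to\infty$ (see
\cite{Puppe07}). These statements do not control all primes at once. Our first
result does so, and gives the rate of decay.

\begin{thm}\label{thm:six}
Let $a\geq 4$. For a prime $p$, let $\Sy_p\subseteq L_a$ be the set of forms of
those manifolds in $\mathcal{W}_a$ that have an orientation-preserving
homeomorphism of order $p$, and let $\Sy=\bigcup_p\Sy_p$. Put $\nu=\binom{a+2}{3}$
and $e=\binom{a}{3}-6(a+1)^2$. Then
\[
   p^{-\nu}\leq\ld(\Sy_p)\leq\ud(\Sy_p)\leq p^{-e},\qquad
   2^{-\nu}\leq\ld(\Sy)\leq\ud(\Sy)\leq 3\cdot 2^{-e}.
\]
In particular, both densities of $\Sy$ are $2^{-a^3/6+O(a^2)}$.
\end{thm}

For instance, $\ud(\Sy)<2^{-74}$ when $a=41$. On the other hand, the lower bound
shows that the density is not $0$ for any fixed $a$.

\subsection{Higher dimensions}\label{ssec:higher}

In dimension $6$ the cup product cannot rule out an orientation-reversing
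involution, and Olbermann has constructed such involutions on many members of
$\mathcal{W}_a$ \cite{Olb}; see also \cite{Kreck09} and its corrigendum. In higher
dimensions we can remove this exception by allowing classes of degree $3$.

Fix $k\geq 1$ and put $d=2k+1$. A \textbf{marked manifold} of \textbf{type} $(a,b)$
is a closed, oriented, simply connected topological $2d$-manifold $M$, together
with a basis $x_1,\dots,x_a$ of $H^2(M;\Z)$ and classes $y_1,\dots,y_b$ that form
a basis of $H^3(M;\Z)$ modulo torsion. Its \textbf{invariant} $(\mu,\omega)$ is the
list of integers
\[
  \begin{array}{ll}
   \mu(x^{\gamma})=\langle x^{\gamma},[M]\rangle, & |\gamma|=d,\\[.05in]
   \omega(x^{\gamma};y_i,y_j)=\langle x^{\gamma}y_iy_j,[M]\rangle,
        & |\gamma|=d-3,\ i<j.
  \end{array}
\]
This is a point of $\Z^{\nu}$, where
\[
   \nu=\binom{a+d-1}{d}+\binom{a+d-4}{d-3}\binom{b}{2}.
\]
The \textbf{total Betti number} of $M$ is
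\[
   \tau(M)=\max_{p}\ \sum_j\dim H^j(M;\F_p).
\]
If $\mu$ is general, the monomials of degree $k$ in the $x_i$ are linearly
independent, since a general form has catalecticant matrices of maximal rank
\cite{IK}. Hence $a^k$ is the least order of magnitude that $\tau(M)$ can have for
a general invariant. This order is attained:

\begin{thm}\label{thm:main}
Let $k\geq 2$ and $d=2k+1$. There is a constant $c=c(k)$ with the following
property. Let $a\geq4$, $3\leq b\leq a$ and $B\geq 2ca^k$ be integers, and put
\[
   e=\binom{a}{d}-3B\binom{a+k}{k}.
\]
Let $\Sy_p\subseteq\Z^{\nu}$ be the set of invariants of those marked manifolds
of type $(a,b)$ with $\tau(M)\leq B$ that have a homeomorphism of prime order $p$,
and let $\Sy=\bigcup_p\Sy_p$. Then:
\begin{itemize}
 \item[i.] Every point of $\Z^{\nu}$ is the invariant of a smooth marked manifold
   of type $(a,b)$ with $\tau(M)\leq B$.
 \item[ii.] For every prime $p$ we have $\ud(\Sy_p)\leq p^{-e}$. If $B\geq pca^k$,
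   then $\ld(\Sy_p)\geq p^{-\nu}$.
 \item[iii.] We have $2^{-\nu}\leq\ld(\Sy)\leq\ud(\Sy)\leq 3\cdot2^{-e}$.
\end{itemize}
In particular, if $B=O(a^k)$, then both densities of $\Sy$ are
\[
    2^{-a^d/d!\,+\,O(a^{d-1})},
\]
and they tend to $0$ as $a\to\infty$ whenever $B=o(a^{k+1})$.
\end{thm}

A non-trivial finite group contains an element of prime order. So for an invariant
outside $\Sy$, \emph{every} marked manifold with that invariant and with
$\tau(M)\leq B$ is asymmetric. In this sense almost all of these manifolds are
asymmetric.

\begin{rem}\label{rem:scope}
As in Puppe's work, the densities count cup product forms, not homeomorphism types.
The upper bounds apply to all continuous actions, and the lower bounds come from
smooth ones. We prove nothing in dimensions that are not congruent to $2$ modulo
$4$; the reason is explained in Section \ref{ssec:final}.
\end{rem}

\subsection{Overview of paper}

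In Section \ref{sec:constr} we realize every invariant by a manifold of small total
Betti number, and we construct a $\Z/p$-action for every invariant divisible by
$p$. This yields the lower bounds.

In Section \ref{sec:split} we show that a $\Z/p$-action that is trivial on $H^2$
decomposes $\mu$, modulo $p$, into contributions of finite local algebras of socle
degree less than $d$, one for each component of the fixed point set. This is a
variant of Puppe's deformation principle, and rests on Borel's localization
theorem. It has the advantage that no tangent space needs to be computed: in
Section \ref{sec:count} we find that the decomposable forms depend on $O(Ba^k)$
parameters, whereas $\mu$ has about $a^{2k+1}/d!$ coordinates. The count is uniform
in $p$, and Ekedahl's sieve lets us sum it over all primes. The theorems are
deduced in Section \ref{sec:proofs}.

\section{Two constructions of marked manifolds}\label{sec:constr}

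\subsection{Spherical markings}

Let $W$ be the wedge of $a$ copies of $S^2$ and $b$ copies of $S^3$. We say that a
marked manifold $M$ of type $(a,b)$ is \textbf{spherical} if there is a map
$W\to M$ that pulls the $x_i$ and the $y_j$ back to the standard bases of
$H^2(W;\Z)$ and $H^3(W;\Z)$. By the Hurewicz theorem, every marked member of
$\mathcal{W}_a$ is spherical of type $(a,0)$.

\subsection{Realization of invariants}

The following result is an application of standard surgery techniques
\cite{WallBook}, \cite{Kreck99}. We give the proof because the bound on $\tau(M)$
has to be independent of the invariant.

\begin{prop}\label{prop:realize}
Let $k\geq 2$. There is a constant $c_1=c_1(k)$ such that, for $a\geq 1$ and
$b\leq a$, every point of $\Z^{\nu}$ is the invariant of a smooth spherical marked
manifold $M$ of type $(a,b)$ with $\tau(M)\leq c_1a^k$.
\end{prop}

\begin{proof}
Let $K=K(\Z,2)^a\times K(\Z,3)^b$ and $X=K\times BSO$, and put
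\[
   h=\max_p\ \sum_{j\leq d}\dim H_j(X;\F_p).
\]
Each of the $a+b+1$ factors of $X$ is simply connected, and its mod $p$ homology
in degrees $\leq d$ has dimension at most a constant $c_0(k)$. A cross product of
degree $\leq 2k+1$ has at most $k$ factors of positive degree. Hence
$h\leq(c_0(a+b+1))^k\leq(3c_0a)^k$.

A map $f$ from a closed oriented smooth $2d$-manifold to $K$ gives classes $x_i$,
$y_j$, and hence a point of $\Z^{\nu}$ that depends only on the image of the
fundamental class. The manifolds
\[
   \prod_i\mathbb{CP}^{\gamma_i}\ \ (|\gamma|=d),\qquad
   S^3\times S^3\times\prod_i\mathbb{CP}^{\gamma_i}\ \ (|\gamma|=d-3),
\]
with the evident maps to $K$, give all the standard unit vectors. Taking disjoint
unions and reversing orientations, we obtain any prescribed point $v\in\Z^{\nu}$.

By surgery below the middle dimension \cite[Th.\ 1.2]{WallBook}, we can represent
$v$ by a pair $(M,f)$ for which the map $M\to X$, formed from $f$ and the stable
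normal bundle, is $d$-connected. Since $d\geq5$, this map induces isomorphisms on
$\pi_j$ and on $H^j$ for $j\leq 3$. We have $H^2(BSO;\Z)=0$ and
$H^3(BSO;\Z)=\Z/2$, so $M$ is a spherical marked manifold of type $(a,b)$ with
invariant $v$. Among all such pairs, choose one for which the rank $r$ of
$H_d(M;\Z)$ is least. We claim that
\begin{equation}\label{eqn:middle}
   r\leq 2h+2.
\end{equation}

Suppose not. Since $d$ is odd, the intersection form on
$H=H_d(M;\Z)/\text{torsion}$ is alternating and unimodular, so $r$ is even and
$r\geq 2h+4$. Let $N$ be the kernel of the surjection $H_d(M;\Z)\to H_d(X;\Z)$. The
target has at most $h$ generators, so the image of $N$ in $H$ contains a direct
summand $H_0$ of $H$ of corank at most $h$. Modulo every prime, the form on $H_0$
has rank at least $r-2h\geq4$. By the normal form for alternating integer
matrices, $N$ contains classes $u_1,v_1,u_2,v_2$ with $u_i\cdot v_j=\delta_{ij}$
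and $u_1\cdot u_2=v_1\cdot v_2=0$.

By the relative Hurewicz theorem, these four classes are represented by spheres
that are null-homotopic in $X$. The tangent bundle of $M$ is trivial over each
sphere, so we may take the spheres to be immersed with trivial normal bundles. Let
$q\in\Z/2$ denote the number of double points of an immersed sphere. Joining two
such spheres by a tube preserves triviality of the normal bundle, and
\[
   q(u+u')=q(u)+q(u')+u\cdot u'.
\]
If $q$ vanishes on one of the four spheres, call that sphere $u$ and its partner
$u'$. Otherwise put $u=u_1+u_2$ and $u'=v_1$. If now $q(u')=1$, replace $u'$ by
$u+u'$. In all cases we obtain $q(u)=q(u')=0$ and $u\cdot u'=\pm1$. By the Whitney
trick (see \cite[Ch.\ 5]{WallBook}), $u$ and $u'$ are represented by embedded
spheres with trivial normal bundles that meet transversally in one point. Therefore
$M=M'\#(S^d\times S^d)$.

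Both spheres are null-homotopic in $X$, so $f$ factors up to homotopy through the
collapse $M\to M'$, and $M'$ again represents $v$. The manifold $M'$ is simply
connected, and $M'\to X$ is bijective on $H_j$ for $j<d$ and surjective on $H_d$.
This map is therefore $d$-connected, which contradicts the choice of $M$ and proves
(\ref{eqn:middle}).

The mod $p$ Betti numbers of $M$ in degrees less than $d$ have sum at most $h$, and
by duality so do those in degrees greater than $d$. The torsion subgroups of
$H_d(M;\Z)$ and $H_{d-1}(M;\Z)$ are isomorphic, so
$\dim H_d(M;\F_p)\leq r+2h$. Altogether $\tau(M)\leq 6h+2$, as required.
\end{proof}

\subsection{Cyclic sums}

We next glue $p$ copies of a manifold along its $2$-spheres and $3$-spheres. This
multiplies the invariant by $p$ and leaves the type unchanged.

\begin{prop}\label{prop:cyclic}
Let $M$ be a smooth spherical marked manifold of type $(a,b)$ with invariant $v$.
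Assume that $k\geq2$, or that $k=1$ and $M\in\mathcal{W}_a$. For each prime $p$
there is a smooth marked manifold $M_p$ of type $(a,b)$ with invariant $pv$ that has
an orientation-preserving diffeomorphism of order $p$ and satisfies
\[
   \tau(M_p)\leq p\,\tau(M)+2(p-1)(1+a+b).
\]
If $M\in\mathcal{W}_a$, then $M_p\in\mathcal{W}_a$.
\end{prop}

\begin{proof}
By general position we may embed the $a+b$ spheres of $W$ disjointly in $M$. Let
$U\subseteq M$ be the boundary connected sum of their tubular neighborhoods. The
rank of each normal bundle exceeds the dimension of the sphere, so each splits off
a trivial line. Consequently, up to smoothing corners, $U=U_1\times[-1,1]$, where
the $(2d-1)$-manifold $U_1$ consists of one $0$-handle, $a$ handles of index $2$,
and $b$ handles of index $3$.

Choose $p$ disjoint arcs $J_1,\dots,J_p$ in the boundary of the disk $D^2$ that are
permuted cyclically by the rotation through $2\pi/p$. Attach $p$ copies of
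$M\times[0,1]$ to $U_1\times D^2$, by identifying $U\times\{1\}$ in the $i$-th copy
with $U_1\times J_i$, compatibly with the rotation. The result is an oriented
cobordism $Z$ from $p$ copies of $M$ to a closed manifold $M_p$. The rotation,
together with the cyclic permutation of the copies, is an orientation-preserving
diffeomorphism of order $p$ of $M_p$.

The space $Z$ has the homotopy type of $p$ copies of $M$ glued along $U$, so it is
simply connected. Since $H^1(U;\Z)=0$ and $H^2(M;\Z)\to H^2(U;\Z)$ is surjective,
the Mayer--Vietoris sequence identifies $H^j(Z;\Z)$, for $j=2,3$, with the group of
$p$-tuples in $H^j(M;\Z)$ whose entries have the same restriction to $U$. Hence the
classes $(x_i,\dots,x_i)$ form a basis of $H^2(Z;\Z)$, and the classes
$(y_j,\dots,y_j)$ form a basis of $H^3(Z;\Z)$ modulo torsion.

Relative to the $p$ arcs, the disk consists of $p-1$ handles of index $1$. So $Z$ is
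built on the $p$ copies of $M$ from $(p-1)(1+a+b)$ handles, of index at most $4$,
and of index at most $3$ if $b=0$. Turning these handles upside down, we see that
the pair $(Z,M_p)$ is $6$-connected if $k\geq 2$, and $3$-connected if $k=1$. Thus
$M_p$ is simply connected. For $k\geq 2$, the above classes restrict to a marking
of $M_p$; for $k=1$ they restrict to a basis of $H^2(M_p;\Z)$. They extend over the
cobordism, so the invariant is $pv$. Counting the handles once in each direction
gives the bound on $\tau(M_p)$.

Suppose finally that $M\in\mathcal{W}_a$. Then $H_2(M_p;\Z)\cong H_2(Z;\Z)\cong\Z^a$,
so the homology of $M_p$ is torsion-free. Since $Z$ has odd dimension,
\[
   \chi(M_p)+p\chi(M)=2\chi(Z)=2p\chi(M)-2(p-1)\chi(U).
\]
Substituting $\chi(M)=2a+2$ and $\chi(U)=a+1$, we get $\chi(M_p)=2a+2$, whence
$H^3(M_p;\Z)=0$. The group $H^2(Z;\F_2)$ injects into $H^2(M;\F_2)^p$, so $Z$ is
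spin, and therefore $M_p$ is spin as well.
\end{proof}

\section{The cup form of a manifold with symmetry}\label{sec:split}

\subsection{Definition of split forms}\label{ssec:splitDef}

Let $R=\F_p[x_1,\dots,x_a]$, and let $R_d\subseteq R$ be the space of homogeneous
polynomials of degree $d=2k+1$. We regard the reduction of $\mu$ modulo $p$ as a
linear functional on $R_d$. Put
\[
   m=\binom{a+k}{k}.
\]
The \textbf{Hankel matrix} of a linear functional $\Lambda$ on $R$ is the
$m\times m$ matrix
$\bigl(\Lambda(x^{\gamma+\gamma'})\bigr)_{|\gamma|,|\gamma'|\leq k}$.

We say that a functional $\mu$ on $R_d$ is \textbf{$B$-split} if there are an
integer $s\geq0$, positive integers $r_1,\dots,r_s$ with sum at most $B$, points
$\alpha_i\in\F_p^a$, and functionals $\Lambda_i$ on $R$ such that
\begin{itemize}
 \item $\Lambda_i$ vanishes on every monomial of degree $\geq d$;
 \item the Hankel matrix of $\Lambda_i$ has rank at most $r_i$;
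 \item for all $P\in R_d$ one has
\begin{equation}\label{eqn:split}
   \mu(P)=\sum_{i=1}^s\Lambda_i\bigl(P(x+\alpha_i)\bigr).
\end{equation}
\end{itemize}
This is a generalized additive decomposition of $\mu$ (compare \cite{IK}) in which
no summand has full degree.

\subsection{Facts from Smith theory}

Let $G=\Z/p$ act continuously and non-trivially on a closed connected oriented
$2d$-manifold $M$, with fixed point set $F$. In this subsection and the next,
cohomology is \v{C}ech cohomology with coefficients in $\F_p$ unless other
coefficients are shown. Write $H^*_G(M)$ for the cohomology of the Borel
construction $M\times_GEG$. The even part of $H^*(BG)$ is $\F_p[t]$, where $t$ is
the first Chern class of the standard character. We use the following facts.

\begin{itemize}
 \item[(a)] $\sum_j\dim H^j(F)\leq\sum_j\dim H^j(M)$ \cite[Th.\ III.7.9]{Bredon}.
   In particular, $F$ has finitely many components.
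 \item[(b)] The restriction $H^j_G(M)\to H^j(F\times BG)$ is bijective for $j>2d$
   \cite[Th.\ VII.1.5]{Bredon}.
 \item[(c)] $H^j(F)=0$ for $j\geq 2d$. Indeed,
   $H^j(F)\cong H_{2d-j}(M,M\setminus F)$ by duality, and $F$ is a proper closed
   subset of the connected manifold $M$.
 \item[(d)] There is an $\F_p[t]$-linear map $\pi_*\colon H^j_G(M)\to H^{j-2d}(BG)$
   which, for $j=2d$, is restriction to $M$ followed by evaluation on $[M]$. It is
   the edge map onto the top row of the spectral sequence of
   $M\times_GEG\to BG$; note that $G$ acts trivially on $H^{2d}(M)=\F_p$.
\end{itemize}

\subsection{Actions that are trivial on $H^2$}

\begin{prop}\label{prop:localize}
Let $M$ be a marked manifold with $\tau(M)\leq B$. If $M$ has a homeomorphism $g$
of prime order $p$ that acts as the identity on $H^2(M;\Z)$, then $\mu$ is
$B$-split modulo $p$.
\end{prop}

\begin{proof}
Let $G=\langle g\rangle$. We first lift the action to the Hermitian line bundle
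$\mathcal{L}_l$ with first Chern class $x_l$. Since
$g^*\mathcal{L}_l\cong\mathcal{L}_l$, there is a unitary bundle map $\tilde g$
covering $g$. Then $\tilde g^{\,p}$ is multiplication by a $G$-invariant function
$M\to S^1$. As $M$ is simply connected, this function has the form
$\exp(\sqrt{-1}\,\theta)$. The difference $\theta\circ g-\theta$ is constant, and
it vanishes because $g^p=1$. So $\exp(-\sqrt{-1}\,\theta/p)\,\tilde g$ has order $p$
and makes $\mathcal{L}_l$ a $G$-bundle. Let $\tilde x_l\in H^2_G(M)$ be its
equivariant first Chern class, reduced modulo $p$.

Let $F_1,\dots,F_s$ be the components of the fixed point set, and put
$r_i=\dim H^*(F_i)$. By (a), $\sum r_i\leq B$. Over $F_i$ the group $G$ acts on
$\mathcal{L}_l$ through a single character, so
\begin{equation}\label{eqn:restrict}
   \tilde x_l|_{F_i\times BG}=x_l|_{F_i}+\alpha_{il}\,t
   \qquad\text{for some }\alpha_{il}\in\F_p.
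\end{equation}
Put $\alpha_i=(\alpha_{i1},\dots,\alpha_{ia})$.

Let $z\in H^{2j}(F_i)$, extended by zero to the other components. By (b), the class
$z\,t^{d+1}$ is the restriction of a unique class $\hat z\in H_G^{2j+2d+2}(M)$.
We define a linear functional $\lambda_i$ on $H^{\mathrm{even}}(F_i)$ by
\[
   \pi_*(\hat z)=\lambda_i(z)\,t^{j+1}.
\]
Let $\varphi_i\colon R\to H^{\mathrm{even}}(F_i)$ be the ring homomorphism
$x_l\mapsto x_l|_{F_i}$, and set $\Lambda_i=\lambda_i\circ\varphi_i$. By (c),
$\Lambda_i$ vanishes on monomials of degree $\geq d$. The bilinear form
$(Q,Q')\mapsto\Lambda_i(QQ')$ factors through $H^{\mathrm{even}}(F_i)$, so the Hankel
matrix of $\Lambda_i$ has rank at most $r_i$.

Now let $P\in R_d$, and let $z_{ij}\in H^{2j}(F_i)$ be the component of degree $2j$
of $\varphi_i(P(x+\alpha_i))$. By (\ref{eqn:restrict}), the restriction of
$P(\tilde x)$ to $F_i\times BG$ is $\sum_{j\leq d} z_{ij}t^{d-j}$. It follows from
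(b) that
\[
   P(\tilde x)\,t^{d+1}=\sum_{i,j}\hat z_{ij}\,t^{d-j}.
\]
Applying $\pi_*$ and using (d), we obtain
\[
   \mu(P)\,t^{d+1}=\sum_{i,j}\lambda_i(z_{ij})\,t^{d+1},
\]
which is (\ref{eqn:split}). If there are no fixed points, the same argument gives
$\mu\equiv0\pmod p$, which is the case $s=0$.
\end{proof}

\begin{rem}
The use of line bundles matters when $p=2$. An arbitrary equivariant class of degree
$2$ with coefficients in $\F_2$ may have a component in $H^1(F_i)\otimes H^1(BG)$,
and we would then lose the bound on the degree of $\Lambda_i$. Note also that no
hypothesis is made about the action of $g$ in degrees other than $2$.
\end{rem}

\subsection{Actions that are not trivial on $H^2$}

We call an invariant \textbf{general} if the following conditions hold, the second
being imposed only when $k\geq 2$:
\begin{itemize}
 \item[(G1)] The only matrices in $GL_a(\mathbb{C})$ that preserve the polynomial
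   \[
      (\xi_1,\dots,\xi_a)\mapsto\mu\bigl((\xi_1x_1+\dots+\xi_ax_a)^d\bigr)
   \]
   up to a scalar factor are the scalar matrices.
 \item[(G2)] The alternating forms $\omega(x^{\gamma};\cdot,\cdot)$, for
   $|\gamma|=d-3$, span the space of all alternating forms on $\Q^b$.
\end{itemize}

\begin{lem}\label{lem:general}
If $a\geq4$ and $b\leq a$, then the invariants that are not general have density
$0$ in any subgroup of finite index in $\Z^{\nu}$.
\end{lem}

\begin{proof}
The hypersurfaces of degree $d\geq3$ in $\mathbb{CP}^{a-1}$, $a\geq4$, that have no
non-trivial projective automorphism contain a non-empty Zariski-open set
\cite{MM}, \cite{PoonenAut}. Thus (G1) holds outside a proper subvariety. The same
is true of (G2), because $\binom{a+d-4}{d-3}\geq\binom{a+1}{2}\geq\binom{b}{2}$ for
$d\geq 5$. A proper subvariety contains $O(T^{\nu-1})$ integer points of
$[-T,T]^{\nu}$.
\end{proof}

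\begin{cor}\label{cor:criterion}
Let $M$ be a marked manifold of type $(a,b)$, where $a\geq 4$, with general
invariant and with $\tau(M)\leq B$. Let $g$ be a homeomorphism of $M$ of prime order
$p$. Suppose either that $g$ preserves orientation, or that $k\geq2$ and $b\geq3$.
Then $\mu$ is $B$-split modulo $p$.
\end{cor}

\begin{proof}
We have $\mu(g^*P)=\deg(g)\,\mu(P)$ for all $P$ of degree $d$. By (G1), $\mu\neq 0$
and $g^*=\pm1$ on $H^2(M;\Z)$. In view of Proposition \ref{prop:localize}, it
suffices to exclude the minus sign.

If $g^*=-1$ on $H^2(M;\Z)$, then $\deg(g)=(-1)^d=-1$, so we are in the case
$k\geq2$, $b\geq3$. Since $d-3$ is even,
\[
   \omega(x^{\gamma};g^*y,g^*y')=\langle g^*(x^{\gamma}yy'),[M]\rangle
      =-\omega(x^{\gamma};y,y').
\]
By (G2), $g^*$ acts as $-1$ on $\bigwedge^2H^3(M;\Q)$. The eigenvalues
$\zeta_1,\dots,\zeta_b$ of $g^*$ on $H^3(M;\Q)$ therefore satisfy
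$\zeta_i\zeta_j=-1$ for all $i\neq j$. Since $b\geq3$, they are all equal to the
same square root of $-1$. This is impossible, because the trace is rational.
\end{proof}

\section{Counting split forms}\label{sec:count}

\subsection{A parameter count}

Write $D=\binom{a+d-1}{d}$ for the number of coordinates of $\mu$.

\begin{prop}\label{prop:count}
For every prime $p$, there are at most $p^{3Bm}$ functionals on $R_d$ that are
$B$-split. If $3Bm\leq D-2$, then there are relatively prime polynomials $f_1,f_2$
in $D$ variables, with integer coefficients, such that for all but finitely many $p$
both vanish at every $B$-split functional over $\F_p$.
\end{prop}

\begin{proof}
There are $2^B$ sequences $\mathbf{r}=(r_1,\dots,r_s)$ of positive integers with sum
at most $B$, counting the empty sequence. For each of them, consider the affine
space over $\Z$ whose coordinates are the entries of vectors $\alpha_i$ of length
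$a$, matrices $U_i$ of size $m\times r_i$, and matrices $V_i$ of size
$r_i\times m$, for $1\leq i\leq s$. Its relative dimension is at most $B(a+2m)$. Let
$Y_{\mathbf{r}}$ be the closed subscheme on which the $(\gamma,\gamma')$-entry of
each product $U_iV_i$ depends only on $\gamma+\gamma'$.

Every monomial of degree at most $d-1=2k$ is a product of two monomials of degree
at most $k$. So, on $Y_{\mathbf{r}}$, the matrix $U_iV_i$ is the Hankel matrix of a
unique functional $\Lambda_i$ that vanishes in degrees $\geq d$. Formula
(\ref{eqn:split}) then defines a morphism
\[
   \Phi_{\mathbf{r}}\colon Y_{\mathbf{r}}\to\A^D_{\Z}.
\]
A matrix of rank at most $r_i$ over a field factors as $U_iV_i$, so every $B$-split
functional lies in some $\Phi_{\mathbf{r}}(Y_{\mathbf{r}}(\F_p))$. Since
$a+1\leq m$, their number is at most
\[
   2^B\,p^{B(a+2m)}\leq p^{3Bm}.
\]

Over $\Q$, the closure of the union of the images of the $\Phi_{\mathbf{r}}$ has
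dimension at most $3Bm$. If its codimension is at least $2$, then its ideal contains
two relatively prime polynomials $f_1,f_2$, which we may take to be primitive with
integer coefficients. Each $\Phi_{\mathbf{r}}^*f_j$ is nilpotent on
$Y_{\mathbf{r}}\otimes\Q$, so some power of it is annihilated by a non-zero integer.
For $p$ dividing none of these finitely many integers, $f_1$ and $f_2$ vanish on all
the sets $\Phi_{\mathbf{r}}(Y_{\mathbf{r}}(\F_p))$.
\end{proof}

\subsection{Summing over the primes}

Upper density is not countably subadditive, so we need the following theorem of
Ekedahl \cite{Ekedahl}; see also \cite[Lemma 5.1]{PoonenSieve}.

\begin{thm}[Ekedahl]\label{thm:ekedahl}
Let $f_1,f_2$ be relatively prime polynomials in $\nu$ variables with integer
coefficients. The upper density in $\Z^{\nu}$ of the set
\[
   \{v\mid \text{some prime } p>n \text{ divides both } f_1(v)\text{ and }f_2(v)\}
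\]
tends to $0$ as $n\to\infty$.
\end{thm}

We call a subgroup $L\subseteq\Z^{\nu}$ of finite index \textbf{admissible} if the
coordinates $\mu(x^{\gamma})$ with $x^{\gamma}$ squarefree define a surjection
$L\to\Z^{\binom{a}{d}}$. The group $\Z^{\nu}$ is admissible. So is $L_a$, since the
congruences (\ref{eqn:wall}) do not involve the squarefree monomials.

\begin{cor}\label{cor:sieve}
Let $L$ be admissible, and put $e=\binom{a}{d}-3Bm$. Let $\mathcal{E}_p$ be the set
of points of $L$ for which $\mu$ is $B$-split modulo $p$. Then
\[
   \ud(\mathcal{E}_p)\leq p^{-e}\qquad\text{and}\qquad
   \ud\Bigl(\bigcup_p\mathcal{E}_p\Bigr)\leq3\cdot2^{-e}.
\]
\end{cor}

\begin{proof}
Each fiber of the surjection $L\to\F_p^{\binom{a}{d}}$ has density
$p^{-\binom{a}{d}}$. By Proposition \ref{prop:count}, $\mathcal{E}_p$ meets at most
$p^{3Bm}$ fibers. This proves the first inequality.

The second is trivial if $e\leq1$, so suppose that $e\geq2$. Then $3Bm\leq D-2$, and
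we may apply Theorem \ref{thm:ekedahl} to the polynomials of Proposition
\ref{prop:count}. Passing from $\Z^{\nu}$ to $L$ multiplies upper densities by the
index of $L$, so $\ud(\bigcup_{p>n}\mathcal{E}_p)\to0$ as $n\to\infty$. Hence
\[
   \ud\Bigl(\bigcup_p\mathcal{E}_p\Bigr)\leq\sum_p p^{-e}
     \leq2^{-e}+\int_2^{\infty}u^{-e}\,du\leq3\cdot2^{-e}.\qedhere
\]
\end{proof}

\section{The density of symmetry}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:six}}

Here $k=1$, $b=0$ and $m=a+1$, and every $M\in\mathcal{W}_a$ has $\tau(M)=2a+2$. We
take $L=L_a$ and $B=2a+2$, so that $3Bm=6(a+1)^2$. By Corollary
\ref{cor:criterion}, every general point of $\Sy_p$ lies in $\mathcal{E}_p$. The set
of points that are not general is independent of $p$, and has density $0$ by Lemma
\ref{lem:general}. The upper bounds now follow from Corollary \ref{cor:sieve}.

By Wall's classification, every point of $L_a$ is the invariant of a marked member
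of $\mathcal{W}_a$. Proposition \ref{prop:cyclic} therefore gives
$pL_a\subseteq\Sy_p$, and $pL_a$ has density $p^{-\nu}$ in $L_a$. The case $p=2$
gives the lower bound for $\Sy$. Finally, $\nu$ and $e$ are both $a^3/6+O(a^2)$.
\qed

\subsection{Proof of Theorem \ref{thm:main}}

Put $c=c_1+6$, where $c_1$ is the constant of Proposition \ref{prop:realize}. That
proposition proves statement i. Since $2(1+a+b)\leq6a^k$, Propositions
\ref{prop:realize} and \ref{prop:cyclic} together show that every point of
$p\Z^{\nu}$ is the invariant of a marked manifold of type $(a,b)$ that has a
diffeomorphism of order $p$ and total Betti number at most $pca^k$. Thus
$p\Z^{\nu}\subseteq\Sy_p$ whenever $B\geq pca^k$, which gives the lower bounds in ii
and iii.

Since $k\geq2$ and $b\geq3$, Corollary \ref{cor:criterion} applies to every
homeomorphism of prime order. So every general point of $\Sy_p$ lies in
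$\mathcal{E}_p$, where now $L=\Z^{\nu}$. Lemma \ref{lem:general} and Corollary
\ref{cor:sieve} give the upper bounds.

For the last assertion, note that $b\leq a$ implies $\nu=a^d/d!+O(a^{d-1})$, and that
\[
   e=\frac{a^d}{d!}+O(a^{d-1})+O(Ba^k).
\]
The last term is $O(a^{d-1})$ if $B=O(a^k)$, and is $o(a^d)$ if $B=o(a^{k+1})$.
\qed

\subsection{Final observations}\label{ssec:final}

Both the invariant and the total Betti number depend only on the homotopy type. So
if $M$ is as in Theorem \ref{thm:main} and its invariant lies outside $\Sy$, then
every closed manifold homotopy equivalent to $M$ is asymmetric. Since a non-trivial
compact Lie group contains an element of prime order, every Riemannian metric on
such a manifold has trivial isometry group.

The parity of $d$ is essential to Proposition \ref{prop:count}. For $d=2k+1$, a
general form has about $a^{2k+1}/d!$ coordinates but requires a total Betti number of
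order only $a^k$. For $d=2k+2$, the total Betti number must have order at least
$a^{k+1}$. The corresponding bound on the number of parameters of a split form then
has order $a^{2k+2}$, which is no smaller than the number of coordinates. A different
argument is therefore needed in dimensions divisible by $4$, and also in odd
dimensions, where $\mu$ is not defined.

\end{document}
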